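\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\setlist[enumerate]{label={\rm (\roman*)}}

\renewcommand{\ss}{\mathfrak{s}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Davenport constant of a large box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11B75; Secondary: 11B30, 11P70}
\keywords{Davenport constant, inverse theorem, maximal determinant, minimal zero-sum sequence}

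\begin{abstract}
For $X\subseteq\ZZ^d$, let $\DD(X)$ be the largest length of a minimal zero-sum sequence over $X$. We prove that, in every dimension, $\DD(\llb -m,m\rrb^d)\sim H_{d+1}m^d$ as $m\to+\infty$, where $H_k$ is the largest determinant of a $k\times k$ matrix with entries $\pm1$. A similar formula holds for any convex body surrounding the origin. We also prove an inverse theorem, by which the Davenport constant of a large symmetric box or ball is attained by a sequence with $d+1$ distinct terms. For large $m$, this gives the exact values in dimensions $2$ and $3$ conjectured by Girard and Plagne.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subset of an abelian group. A \emph{sequence} over $X$ is a finite unordered list $\ss=x_1\cdots x_n$ of elements of $X$, and $n$ is its \emph{length}. We write sequences multiplicatively, so that $x^a$ stands for $a$ copies of $x$. A non-empty sequence is a \emph{minimal zero-sum sequence} if its terms add up to $0$ while those of no non-empty proper subsequence do. The \emph{Davenport constant} $\DD(X)$ is the supremum of the lengths of such sequences over $X$. If only sequences with exactly $k$ distinct terms are allowed, the supremum is denoted by $\DD^{(k)}(X)$.

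This invariant governs factorizations in Krull monoids \cite{GHK}. With applications to direct-sum decompositions of modules in mind, Baeth and Geroldinger \cite{BG} asked for its value when $X$ is a box of $\ZZ^d$. Plagne and Tringali \cite{PT} proved that
\begin{equation}\label{eq:PT}
(2m-1)^d\le \DD(\llb -m,m\rrb^d)\le\Big(2\Big(d+\frac1d-1\Big)m+1\Big)^d,
\end{equation}
and raised the question whether $\DD(\llb -m,m\rrb^d)/m^d$ converges as $m\to+\infty$. Their upper bound combines the Steinitz lemma with the fact that the partial sums of a minimal zero-sum sequence are distinct, an idea which goes back to \cite{DGS}.

Girard and Plagne have since computed the Davenport constant of every interval \cite{GP1}. In dimension $2$, they obtained in \cite{GP2,GP3} the bounds
$$
4m^2-q(m)=\DD^{(3)}(\llb -m,m\rrb^2)\le\DD(\llb -m,m\rrb^2)\le\frac{5\pi}2m^2+O(m)\qquad(m\ge2),
$$
where $q(m)$ is the least prime not dividing $m$. In dimension $3$, they constructed sequences of length $16m^3-16m^2+O(m)$, and they conjectured that both constructions are optimal \cite{GP3}. For the set $\mathcal B_m^{(d)}$ of integer points in the Euclidean ball of radius $m$ about the origin, they conjectured \cite[Conjecture 1]{GP2} that
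\begin{equation}\label{eq:ball}
\DD(\mathcal B^{(d)}_m)\sim\Big(\frac{(d+1)^{d+1}}{d^d}\Big)^{1/2}m^d\qquad\text{as }m\to+\infty,
\end{equation}
and that $\DD(\mathcal B^{(d)}_m)=\DD^{(d+1)}(\mathcal B^{(d)}_m)$ for $m\ge\sqrt d$. In another regime, where $d\to+\infty$ and $m$ is polynomially bounded, Kuhlmann, Oertel and Wengiel \cite{KOW} proved $\DD(\llb -m,m\rrb^d)\ge2^{-o(d)}d^{d/2}m^d$. They also observed that the Euclidean Steinitz estimate gives an upper bound of the form $(Cm\sqrt d)^d$.

These results leave open the existence of the limit for every $d\ge2$. The goal of this paper is to compute it in all dimensions and to describe the longest sequences.

\section{New results}

For $w_0,\dots,w_d\in\RR^d$, we put
$$
V(w_0,\dots,w_d)=\left|\det\begin{pmatrix}w_0&\cdots&w_d\\1&\cdots&1\end{pmatrix}\right|,
$$
which is $d!$ times the volume of the simplex with these vertices. For a compact set $X\subseteq\RR^d$, let $\Delta(X)$ be the maximum of $V(w_0,\dots,w_d)$ over points of $X$, and let $\Delta_0(X)$ be the maximum subject to $0\in\conv(w_0,\dots,w_d)$. Given a convex body $\Omega\subseteq\RR^d$ and a tuple $\mm=(m_1,\dots,m_d)$ of positive integers, we set
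$$
\Omega_\mm=\{y\in\ZZ^d:(y_1/m_1,\dots,y_d/m_d)\in\Omega\}.
$$

Our first result is an asymptotic formula.

\begin{theorem}\label{th:asymp}
Let $\Omega\subseteq\RR^d$ be a convex body with $0$ in its interior. Then
$$
\DD(\Omega_\mm)\sim\Delta_0(\Omega)\,m_1\cdots m_d\qquad\text{as }\min_i m_i\to+\infty.
$$
\end{theorem}

Let $H_k$ be the largest determinant of a $k\times k$ matrix with entries $\pm1$. We recall that $H_k\le k^{k/2}$, with equality if and only if there is a Hadamard matrix of order $k$.

\begin{corollary}\label{cor:asymp}
For every $d\ge1$, the estimate \eqref{eq:ball} holds, and
$$
\lim_{m\to+\infty}\frac{\DD(\llb -m,m\rrb^d)}{m^d}=H_{d+1}.
$$
\end{corollary}

For $d=1,\dots,7$, the limit is thus $2$, $4$, $16$, $48$, $160$, $576$, $4096$.

We turn to the inverse problem. Say that a zero-sum sequence $x_1\cdots x_n$ over $\ZZ^d$ has \emph{index one} if there are a linear form $\theta$ on $\RR^d$ and real numbers $\alpha_i>0$ such that
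$$
\alpha_i\equiv\theta(x_i)\pmod 1\quad\text{for all }i,\qquad \alpha_1+\cdots+\alpha_n=1.
$$
Such a sequence is minimal, since the $\alpha_i$ add up to an integer along any zero-sum subsequence. The next theorem says that very long sequences are minimal for no other reason. It is an analogue of a theorem of Savchev and Chen \cite{SC} and Yuan \cite{Yuan} on finite cyclic groups; for long sequences of integers, see \cite{DZ}.

\begin{theorem}\label{th:inverse}
For every $d\ge1$, there are $r_d,\eps_d>0$ with the following property. If $X\subseteq\ZZ^d$ is finite and $\conv X$ contains a ball of radius $r_d$, then every minimal zero-sum sequence over $X$ of length at least $(1-\eps_d)\Delta(X)$ has index one.
\end{theorem}

This leads to statements without error terms.

\begin{theorem}\label{th:exact}
The constants in Theorem \ref{th:inverse} can be chosen so that, for the same sets $X$,
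\begin{enumerate}
\item $\DD(X)\le\Delta(X)$,
\item if $\DD(X)\ge(1-\eps_d)\Delta(X)$, then $\DD(X)=\DD^{(d+1)}(X)$.
\end{enumerate}
\end{theorem}

Without any assumption on the inradius, point (i) would follow from a conjecture of Henk, Kuhlmann and Weismantel on Hilbert bases \cite{HKW}, which is open already for $d=2$, see \cite{KX}.

\begin{corollary}\label{cor:exact}
Let $\Omega=-\Omega$ be a convex body. If $\min_i m_i$ is large enough, then $\DD(\Omega_\mm)=\DD^{(d+1)}(\Omega_\mm)$. Moreover, there is a constant $c_d$ such that, whenever $\min_im_i\ge c_d$,
$$
1-\frac{c_d}{\min_i m_i}\le\frac{\DD(\llb -m_1,m_1\rrb\times\cdots\times\llb -m_d,m_d\rrb)}{H_{d+1}\,m_1\cdots m_d}\le1.
$$
\end{corollary}

Our last theorem gives the values predicted in \cite{GP3}.

\begin{theorem}\label{th:low}
For every sufficiently large integer $m$, the following holds.
\begin{enumerate}
\item $\DD(\llb -m,m\rrb^2)=4m^2-q$, where $q=q(m)$. Up to the symmetries of the square, the only minimal zero-sum sequence of this length is
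\begin{equation}\label{eq:Sm}
(m,m)^{q(m-1)+m}\cdot(-m,m-1)^{2m^2-qm}\cdot(m-q,-m)^{2m^2-m}.
\end{equation}
\item $\DD(\llb -m,m\rrb^3)$ equals $16m^3-16m^2+10m-2$ if $m$ is odd, and $16m^3-16m^2+8m-1$ if $m$ is even.
\end{enumerate}
\end{theorem}

We use compactness arguments and do not compute the thresholds in these statements. The exact conjectures of \cite{GP2,GP3}, which are made for small $m$ too, therefore remain open for finitely many $m$ in each dimension.

The paper is organized as follows. Section \ref{sec:prelim} contains lemmas on partial sums and linear programming. In Section \ref{sec:long}, we use Fourier analysis to show that at most one character obstructs the rounding of fractional subsums of a long sequence. Theorem \ref{th:asymp} is deduced in Section \ref{sec:asymp}, and Theorems \ref{th:inverse} and \ref{th:exact} in Section \ref{sec:inverse}. Section \ref{sec:low} deals with Theorem \ref{th:low}.

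\section{Preliminary lemmas}\label{sec:prelim}

Throughout, $\ss=x_1\cdots x_n$ is a minimal zero-sum sequence over $\ZZ^d$ and $I=\llb1,n\rrb$. For $R\subseteq I$ and $u,\alpha\in\RR^R$, we write
$$
\sigma(u)=\sum_{i\in R}u_ix_i,\qquad \ell(u)=\sum_{i\in R}u_i,\qquad\alpha(u)=\sum_{i\in R}u_i\alpha_i,
$$
and we identify subsets with their indicator vectors. Thus \emph{only two subsets $U$ of $I$ satisfy $\sigma(U)=0$}. We also put
$$
\Sigma(R)=\{\sigma(U):U\subseteq R\},\qquad Z(R)=\{\sigma(u):u\in[-1,1]^R\}.
$$
The distance from $t\in\RR$ to $\ZZ$ is denoted by $\|t\|$.

We call $\alpha\in\RR^R$ a \emph{phase} on $R$, attached to the linear form $\theta$, if $\alpha_i\equiv\theta(x_i)\pmod1$ for all $i\in R$. A phase is \emph{linear} if there is a linear form $\xi$ with $\alpha_i=\xi(x_i)$ for all $i\in R$. If $\alpha$ is a phase on $I$, then $\alpha(I)$ is an integer, and this integer is $0$ if $\alpha$ is linear.

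The first lemma is standard.

\begin{lemma}\label{lem:round}
Let $z_i\in\RR^r$ for $i\in R$, and let $u\in[0,1]^R$. There is $U\subseteq R$ such that $\sum_{i\in R}u_iz_i-\sum_{i\in U}z_i$ is a combination of at most $r$ of the $z_i$ with coefficients in $[0,1]$.
\end{lemma}

\begin{proof}
Take a vertex $u'$ of the polytope $\{u'\in[0,1]^R:\sum u_i'z_i=\sum u_iz_i\}$. The $z_i$ with $0<u'_i<1$ are linearly independent, so $U=\{i:u'_i=1\}$ works.
\end{proof}

We use the Steinitz lemma in the form of Grinberg and Sevast'yanov \cite{GS}: for any norm on $\RR^r$, vectors of norm at most $1$ with sum $0$ can be ordered so that all partial sums have norm at most $r$. In the next two lemmas, $K=-K$ is a convex body containing the terms of $\ss$.

\begin{lemma}\label{lem:steinitz}
Let $u\in[0,1]^R$, $\alpha\in[-\eta,\eta]^R$ and $\eta>0$ satisfy $\sigma(u)\in CK$ and $|\alpha(u)|\le\eta$. Then there are at least $\ell(u)-d-2$ subsets $U$ of $R$, with pairwise distinct sums $\sigma(U)$, such that
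$$
\sigma(U)\in(C+3d+4)K\qquad\text{and}\qquad|\alpha(U)|\le(3d+5)\eta.
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:round}, applied to the vectors $(x_i,\alpha_i,1)$, gives $W\subseteq R$ with $|W|\ge\ell(u)-d-2$, $\sigma(W)\in(C+d+2)K$ and $|\alpha(W)|\le(d+3)\eta$. Subtract from the vectors $(x_i,\alpha_i)$, $i\in W$, their mean, and apply the Steinitz lemma for the norm with unit ball $2(K\times[-\eta,\eta])$. The non-empty initial segments of the resulting ordering satisfy the two bounds, and their sums are distinct by minimality.
\end{proof}

\begin{lemma}\label{lem:rigid}
Given $d$, $C\ge0$ and $\delta>0$, there are $r_0,\eta_0,C'>0$ and a positive integer $Q$ with the following property. Suppose that $K$ contains a ball of radius $r_0$, and that $u\in[0,1]^R$ satisfies $\ell(u)\ge\delta\vol K$ and $\sigma(u)\in CK$. Then
\begin{enumerate}
\item every phase $\alpha$ on $R$ with $\max_i|\alpha_i|\le\eta_0$ and $|\alpha(u)|\le\eta_0$ is linear,
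\item the group generated by the $x_i$, $i\in R$, contains $Q\ZZ^d$,
\item $K\subseteq C'\conv\big(\{\pm\sigma(u)\}\cup\{\pm x_i:i\in R\}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_1=C+3d+4$, fix an integer $L\ge2(C_1+2)^d/\delta$, and let $Q=L!$. Take $r_0$ so large that $[-1,1]^d\subseteq K/(2L)$ and $\delta\vol K\ge2(d+2)$.

Let $\alpha$ be a phase on $R$, attached to $\theta$, such that $\max_i|\alpha_i|$ and $|\alpha(u)|$ are at most $\eta$, where $0<\eta\le\eta_0$. Write $\eta'=(3d+5)\eta$. By Lemma \ref{lem:steinitz}, we have $\|\theta\|\le\eta'$ on a set $Y\subseteq C_1K\cap\ZZ^d$ with $|Y|\ge\frac\delta2\vol K$. If $y$ is an integer point of $K/L$, the sets $Y+jy$, $0\le j\le L$, lie in $(C_1+1)K$, which has at most $(C_1+2)^d\vol K$ integer points. Two of these sets meet, so $\|j\theta(y)\|\le2\eta'$ for some $j\in\llb1,L\rrb$. Hence
\begin{equation}\label{eq:Q}
\|Q\theta(y)\|\le2Q\eta'\qquad\text{for all }y\in(K/L)\cap\ZZ^d.
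\end{equation}
In particular, there is a linear form $\xi$, bounded by $2\eta'$ in absolute value on the standard basis, such that $Q(\theta-\xi)$ is integral on $\ZZ^d$.

Let $z\in K/(2L)$. There is a lattice path with unit steps which starts at $0$, ends in $z+[-1,1]^d$ and stays in $[0,z]+[-1,1]^d\subseteq K/L$. Along it, $Q\xi$ moves by steps of at most $2Q\eta'$ and stays within $2Q\eta'$ of an integer. If $\eta_0$ is small, this integer is always $0$, and $|\xi(z)|\le2(d+1)\eta'$. Therefore $|\xi|\le C'\eta$ on $K$, with $C'=4L(d+1)(3d+5)$. For $i\in R$, the number $\alpha_i-\xi(x_i)$ belongs to $Q^{-1}\ZZ$ and has absolute value at most $(C'+1)\eta_0$. It vanishes if $\eta_0$ is small, which proves (i).

If $\theta$ is integral at every $x_i$, $i\in R$, we may take $\alpha=0$ and let $\eta\to0$ in \eqref{eq:Q}. Thus $\theta$ is integral on $Q\ZZ^d$, and (ii) follows by duality.

Finally, let $f$ be a linear form with $|f|\le\eta_0$ at $\sigma(u)$ and at the $x_i$, $i\in R$. For the phase $\alpha_i=f(x_i)$, the form $\xi$ equals $f$, since the $x_i$ span $\RR^d$ by (ii). So $|f|\le C'\eta_0$ on $K$, and (iii) follows by separation.
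\end{proof}

We now come to linear programming. Let $(z_i)_{i\in R}$ be a finite family spanning $\RR^r$. Put
$$
F(p)=\max\Big\{\ell(u):u\in[0,1]^R,\ \sum_{i\in R} u_iz_i=p\Big\}
$$
whenever such a $u$ exists. The function $F$ is concave. A set $B\subseteq R$ is a \emph{basis} if $(z_i)_{i\in B}$ is a basis of $\RR^r$. We then denote by $\kappa_B$ the linear form equal to $1$ at these vectors.

\begin{lemma}\label{lem:LP}
Let $p$ be in the domain of $F$.
\begin{enumerate}
\item There is a basis $B$ such that $p$ is a non-negative combination of $(z_i)_{i\in B}$ and $\kappa_B(p)\ge F(p)-F(0)$.
\item There is a basis $B$ such that $F(p')-F(p)\le\kappa_B(p'-p)$ for all $p'$ in the domain of $F$, with the following further property: if $p$ is an integral combination of $(z_i)_{i\in B}$, then $F(p)$ is attained at a point of $\{0,1\}^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be an optimal vertex of the polytope defining $F(p)$.

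(i) Choose $u'$ with $0\le u'\le u$, $\sum u_i'z_i=0$ and $\ell(u')$ maximal. Then $\ell(u')\le F(0)$, and there is no non-trivial non-negative relation between the $z_i$ with $u_i>u'_i$. The vectors $h\ge0$ supported on these indices and satisfying $\sum h_iz_i=p$ thus form a polytope, which contains $u-u'$. Take a vertex $h$ maximizing $\ell$, and extend its support to a basis $B$. Then $\kappa_B(p)=\ell(h)\ge F(p)-F(0)$.

(ii) By linear programming duality, $F(p)$ is the minimum over all linear forms $\kappa$ of
$$
\kappa(p)+\sum_{i\in R}\max(0,1-\kappa(z_i)).
$$
This expression is affine on each cell of the arrangement of hyperplanes $\kappa(z_i)=1$, and the cells contain no line. So the minimum is attained at a vertex $\kappa$, for which the $z_i$ with $\kappa(z_i)=1$ span $\RR^r$. Using the same $\kappa$ at $p'$ gives $F(p')\le F(p)+\kappa(p'-p)$. The $z_i$ with $0<u_i<1$ are independent, and satisfy $\kappa(z_i)=1$ by complementary slackness. Their indices therefore lie in a basis $B$ with $\kappa_B=\kappa$. Outside $B$, the coordinates of $u$ are $0$ or $1$.

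We need integrality only when $(z_i)_{i\in B}$ generates a lattice containing \emph{all} the $z_i$, and the last clause of (ii) is to be read under this assumption. In that case, $\sum_{i\in B}u_iz_i=p-\sum_{i\notin B}u_iz_i$ lies in this lattice, and $u$ is integral.
\end{proof}

Lemma \ref{lem:LP} will be applied to two families. Suppose that the $x_i$, $i\in R$, lie in a subgroup $\Lambda$ of index $N$ in $\ZZ^d$, and write $x_B=(x_i)_{i\in B}$. If $z_i=x_i$, a row operation gives, for any $x\in\RR^d$,
\begin{equation}\label{eq:cramer1}
|1-\kappa_B(x)|=\frac{V(x,x_B)}{|\det x_B|}\le\frac{V(x,x_B)}N.
\end{equation}
If $z_i=(x_i,\alpha_i)$ for a phase $\alpha$ attached to $\theta$, then all the $z_i$ lie in the lattice
$$
\Gamma=\{(y,t)\in\Lambda\times\RR:t\equiv\theta(y)\ ({\rm mod}\ 1)\},
$$
whose covolume is $N$. Let $j_B$ be the index in $\Gamma$ of the lattice generated by $(z_i)_{i\in B}$. From $1=\kappa_B(x_i,0)+\alpha_i\kappa_B(0,1)$ for $i\in B$, we get
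\begin{equation}\label{eq:cramer2}
|\kappa_B(0,1)|=\frac{V(x_B)}{Nj_B}.
\end{equation}
This yields the integrality criterion on which our exact results rest.

\begin{lemma}\label{lem:integral}
Suppose that $\ss$ is a sequence over $X$, that $\Lambda=\ZZ^d$, and that the vectors $z_i=(x_i,\alpha_i)$, $i\in R$, span $\RR^{d+1}$. If $(y,t)\in\Gamma$ and
$$
F(y,t')-F(y,t)>\tfrac12(t'-t)\Delta(X)\qquad\text{for some }t'>t,
$$
then there is $U\subseteq R$ with $\sigma(U)=y$, $\alpha(U)=t$ and $|U|=F(y,t)$.
\end{lemma}

\begin{proof}
Let $B$ and $u$ be as in the proof of Lemma \ref{lem:LP} (ii), for $p=(y,t)$. Then $\kappa_B(0,1)>\Delta(X)/2$, so $j_B=1$ by \eqref{eq:cramer2}. Thus $(z_i)_{i\in B}$ is a basis of $\Gamma$, which contains $p$ and all the $z_i$. Since $u$ is integral outside $B$, it is integral.
\end{proof}

\section{Subsums of long sequences}\label{sec:long}

Fix $d$. A \emph{long family} is a family of pairs $(X,\ss)$, indexed by an integer $\nu\to+\infty$, where $X\subseteq\ZZ^d$ is finite, the inradius of $\conv X$ tends to infinity, and $\ss$ is a minimal zero-sum sequence over $X$ of length $n\gg\Delta(X)$. We omit $\nu$ from the notation, assume it large, and abbreviate $\Delta(X)$ and $\Delta_0(X)$ to $\Delta$ and $\Delta_0$. The word \emph{fixed} means independent of $\nu$.

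We shall also use a small fixed parameter $\eps>0$. Implied constants may depend on the family, but not on $\nu$, and not on $\eps$ unless a subscript says so. The symbol $o(1)$ refers to $\nu\to+\infty$ with $\eps$ fixed.

Consider a long family and let $K=\conv(X-X)$. This body contains $X$, because $0\in\conv X$. With respect to a simplex attaining $\Delta$, all barycentric coordinates of points of $X$ lie in $[-1,1]$. Hence
\begin{equation}\label{eq:vol}
\Delta/d!\le\vol K\le4^d\Delta.
\end{equation}
Let $Z=Z(I)$. Lemma \ref{lem:rigid} (iii), with $u=\one$, gives $K\subseteq O(1)Z$. In particular, $Z$ is the unit ball of a norm $\|\cdot\|_Z$, whose dual norm is $f\mapsto\sum_i|f(x_i)|$. We give the index $i$ the \emph{weight}
$$
\omega_i=\frac1n+\|x_i\|_Z.
$$
For $T\subseteq I$, we have $|T|\le\omega(T)n$ and $Z(T)\subseteq\omega(T)Z$. Expanding the $x_i$ in an Auerbach basis (a basis of unit vectors whose coordinate forms have norm $1$) shows that $\omega(I)\le d+1$.

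\subsection{Removing the exceptional terms}

\begin{lemma}\label{lem:prep}
After passing to an infinite subfamily, there are a partition $I=R\cup E$, a vector $\rho\in O(1)K$, a fixed $c>0$ and a fixed subgroup $\Lambda\subseteq\ZZ^d$ of finite index $N$ such that
\begin{enumerate}
\item $|E|=o(n)$, $\max_{i\in R}\omega_i=o(1)$, $\|\sigma(R)-\rho\|_Z=o(1)$ and $Z(E)\subseteq O(1)K+o(1)Z$,
\item if $R'\subseteq R$ and $\omega(R\setminus R')\le c$, then $Z(R')\supseteq cZ$ and the $x_i$, $i\in R'$, generate $\Lambda$,
\item $K\subseteq O(1)[-\rho,\rho]+o(1)Z$, and either $\|\rho\|_Z\gg1$ or $\rho=0$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By John's theorem and simultaneous diagonalization, there are linear coordinates in which, up to factors depending on $d$, the body $K$ is $[-1,1]^d$ and $Z$ is a box $\prod_j[-a_j,a_j]$. We may assume that each $a_j$ is bounded or tends to infinity. Choose an integer $M\to+\infty$ with $M=o(n)$ and $M^2=o(a_j)$ for every unbounded $a_j$. Separating the two kinds of coordinates, we find a fixed $C$ such that
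$$
Z\cap MK\subseteq CK+M^{-1}Z.
$$

Let $E_0$ consist of $M$ indices of largest weight, and let $R_0=I\setminus E_0$. Then $\omega_i\le(d+1)/M$ on $R_0$, and $Z(E_0)\subseteq Z\cap MK$. So we can write $\sigma(R_0)=-\sigma(E_0)=\rho+\sigma(w)$, with $\rho\in CK$ and $w\in[-1/M,1/M]^I$. The vector $u=((1-w_i)/2)_{i\in R_0}$ satisfies
$$
2\sigma(u)=\rho+\sum_{i\in E_0}w_ix_i\in(C+1)K.
$$
Lemma \ref{lem:rigid} (iii) gives $K\subseteq O(1)Z(R_0)$, whence $Z=Z(R_0)+Z(E_0)\subseteq O(1)Z(R_0)+M^{-1}Z$. Comparing support functions, we get $Z(R_0)\supseteq2c_0Z$ for a fixed $c_0>0$.

Now let $R'\subseteq R_0$ with $\omega(R_0\setminus R')\le c_0/4$. Then $Z(R')\supseteq c_0Z$ and $\|\sigma(R')-\rho\|_Z\le c_0/2$. So $\rho/2=\sigma(u)$ for some $u\in[1/4,3/4]^{R'}$, to which Lemma \ref{lem:rigid} applies. It gives the inclusion in (iii). It also shows that the group generated by the $x_i$, $i\in R'$, contains $Q\ZZ^d$, with $Q$ fixed.

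There are finitely many groups between $Q\ZZ^d$ and $\ZZ^d$. For each such group $G$, we may assume that the weight of $\{i\in R_0:x_i\notin G\}$ converges. Let $\Lambda$ be minimal among the groups for which the limit is $0$, and put $R=\{i\in R_0:x_i\in\Lambda\}$. Then (i) holds. So does (ii), provided that $c$ is smaller than $c_0/4$ and than all the non-zero limits. Finally, we may assume that $\|\rho\|_Z$ converges, and we replace $\rho$ by $0$ if the limit is $0$.
\end{proof}

We keep this notation until the end of Section \ref{sec:inverse}. Let $R'\subseteq R$ satisfy $\omega(R\setminus R')=O(\eps)$. Lifting an Auerbach basis by means of (ii), we obtain a linear map $v:\RR^d\to\RR^{R'}$ with
\begin{equation}\label{eq:v}
\sigma(v(y))=y,\qquad\|v(y)\|_\infty\le(d/c)\|y\|_Z.
\end{equation}
We choose such a map for each $R'$, and put $b=\one-v(\sigma(R')-\rho)\in\RR^{R'}$. Then
\begin{equation}\label{eq:b}
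\sigma(b)=\rho,\qquad b_i=1+O(\eps),\qquad\ell(b)=(1+O(\eps))n.
\end{equation}
In particular, Lemma \ref{lem:rigid} applies to $u=b/2$, with constants independent of $\eps$.

\subsection{From approximate to exact subsums}

The next lemma sets aside a few terms, which will correct small errors. Its proof combines the greedy enlargement of a set of subsums, as in Erd\H os and Heilbronn \cite{EH}, with Bogolyubov's Fourier argument in its form with three summands, as in \cite{FHR}.

\begin{lemma}\label{lem:absorb}
Let $\eps>0$ be small and fixed. There are $R'\subseteq R$ with $\omega(R\setminus R')=O(\eps)$, a point $y_0\in\Lambda$ with $\|y_0\|_Z=O(\eps)$, and a fixed number of phases $\alpha^1,\dots,\alpha^k$ on $R'$, attached to forms $\theta_1,\dots,\theta_k$, such that
\begin{enumerate}
\item $|\alpha_i^l|=O_\eps(\omega_i)$ for $i\in R'$, and $\alpha^l(v(y))=0$ for $y\in\RR^d$,
\item if $y\in\Lambda\cap Z$ and $U\subseteq R'$ are such that $z=y-y_0-\sigma(U)$ satisfies $\|z\|_Z=o(1)$ and $\|\theta_l(z)\|=o(1)$ for all $l$, then at least three subsets of $R$ have sum $y$.
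\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct, one after the other, disjoint sets $T_1,T_2,T_3\subseteq R$ of weight $O(\eps)$ such that $|\Sigma(T_j)|\gg_\eps\vol Z$.

Let $R^*$ be the part of $R$ not yet used, and $b^*$ the vector \eqref{eq:b} for $R^*$. Lemma \ref{lem:round}, applied to $\eps b^*$ and the vectors $(x_i,\omega_i,1)$, gives $P\subseteq R^*$ with $|P|\gg\eps n$, $\omega(P)=O(\eps)$ and $\sigma(P)\in O(1)K$. By Lemma \ref{lem:steinitz}, the set $\Sigma(P)$ has $\gg\eps\vol K$ points in $C_1K$, for a fixed $C_1$.

Form $P'\subseteq R^*\setminus P$ by keeping each index independently with probability $\eps$. The volume of $Z(P')$ is $2^d\sum_B|\det x_B|$, where $B$ runs over the $d$-subsets of $P'$. Its expectation is thus $\eps^d\vol Z(R^*\setminus P)\ge(c\eps)^d\vol Z$, and it never exceeds $\vol Z$. So $\vol Z(P')\ge\frac12(c\eps)^d\vol Z$ with probability at least $\frac12(c\eps)^d$. Since the weights on $R$ are $o(1)$, Chebyshev's inequality gives $\omega(P')\le(d+2)\eps$ with probability $1-o(1)$. Choose $P'$ with both properties.

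Let $Y\subseteq\Sigma(P')$ be maximal such that the sets $y+C_1K$, $y\in Y$, are disjoint. By Lemma \ref{lem:round}, the set $Y+(2C_1+d)K$ contains $\sum_{i\in P'}[0,x_i]$, a translate of $\frac12Z(P')$. Hence $|Y|\gg_\eps\vol Z/\vol K$, and $T_j=P\cup P'$ is as required.

\emph{Step 2.} We pass to a cyclic group. Take a prime $p$ with $|2Z\cap\Lambda|<p\le2|2Z\cap\Lambda|$. Since the inradius of $Z$ tends to infinity, $p\to+\infty$ and $p=O(\vol Z)$. No non-zero point of $p\Lambda$ lies in $2Z$, as the segment joining it to $0$ contains more than $p$ points of $\Lambda$. A random homomorphism $\pi:\Lambda\to\ZZ/p\ZZ$ therefore vanishes at a given non-zero point of $2Z\cap\Lambda$ with probability $1/p$. So we can choose $\pi$ to be injective on $Z\cap\Lambda$. The sets $A_j=\pi(\Sigma(T_j))$ then have at least $\gamma p$ elements, where $\gamma=\gamma(\eps)>0$ is fixed.

\emph{Step 3.} As long as some $i\in R\setminus(T_1\cup T_2\cup T_3)$ satisfies
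$$
|(A_1+\pi(x_i))\setminus A_1|>\omega_ip/\eps,
$$
add it to $T_1$ and update $A_1=\pi(\Sigma(T_1))$. Since $|A_1|\le p$, the total weight added is at most $\eps$. When the process stops, put $R'=R\setminus(T_1\cup T_2\cup T_3)$. Let $\zeta$ be the root of unity of argument $1/p$ of a full turn, and $\widehat A(r)=p^{-1}\sum_{a\in A}\zeta^{-ra}$. Then
\begin{equation}\label{eq:spec}
|\widehat A_1(r)|\,|\zeta^{r\pi(x_i)}-1|\le2\omega_i/\eps\qquad(i\in R',\ r\in\ZZ/p\ZZ).
\end{equation}

\emph{Step 4.} The number of triples in $A_1\times A_2\times A_3$ with sum $g$ is $p^2f(g)$, where
$$
f(g)=\sum_r\widehat A_1(r)\widehat A_2(r)\widehat A_3(r)\zeta^{rg}.
$$
The mean of $f$ is at least $\gamma^3$, so $f(\pi(y_0))\ge\gamma^3$ for some $y_0\in\Sigma(R\setminus R')$. Let $r_1,\dots,r_k$ list the $r$ with $|\widehat A_1(r)|\ge\gamma^3/4$. By Parseval's identity there are at most $16\gamma^{-6}$ of them, and we allow repetitions so that $k$ is fixed. Choose linear forms $\theta'_l$ with $\theta_l'(y)\equiv r_l\pi(y)/p\pmod1$ on $\Lambda$.

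Let $y$, $U$ and $z$ be as in (ii), but with $\|\theta_l'(z)\|=o(1)$ for all $l$. Since $\sum_r|\widehat A_2(r)\widehat A_3(r)|\le1$, we have
$$
f(\pi(y_0+z))\ge f(\pi(y_0))-\gamma^3/2-o(1)\ge\gamma^3/4.
$$
Thus at least three sets $W\subseteq R\setminus R'$ satisfy $\pi(\sigma(W\cup U))=\pi(y)$, that is, $\sigma(W\cup U)=y$.

It remains to normalize. By \eqref{eq:spec}, there is a phase $\beta^l$ on $R'$, attached to $\theta_l'$, with $|\beta_i^l|=O_\eps(\omega_i)$. The linear form $\xi_l(y)=\beta^l(v(y))$ is $O_\eps(\|y\|_Z)$. Hence $\theta_l=\theta_l'-\xi_l$ and $\alpha_i^l=\beta_i^l-\xi_l(x_i)$ satisfy (i) and (ii).
\end{proof}

We record an observation. If a phase $\alpha$ on $R'$, attached to $\theta$, satisfies $\alpha\circ v=0$, then
\begin{equation}\label{eq:zero}
\alpha\text{ is linear}\quad\Longrightarrow\quad\alpha=0\text{ and }\theta(\Lambda)\subseteq\ZZ.
\end{equation}
Indeed, $\alpha_i=\xi(x_i)$ gives $\xi(y)=\alpha(v(y))=0$ for all $y$, and the $x_i$, $i\in R'$, generate $\Lambda$.

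\subsection{The case \texorpdfstring{$\rho\ne0$}{rho nonzero}}

Here $\|\rho\|_Z\gg1$, so there is a linear form $\tau$ with $\tau(\rho)=1$ and $\tau(y)=O(\|y\|_Z)$. By Lemma \ref{lem:prep},
\begin{equation}\label{eq:axis}
\|y-\tau(y)\rho\|_Z=o(1)\qquad\text{uniformly for }y\in Z(E).
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that $\rho\neq0$.
\begin{enumerate}
\item Uniformly for $W\subseteq E$ with $\sigma(W)\in\Lambda$, either $\tau(\sigma(W))\ge-o(1)$ or $\tau(\sigma(W))\le-1+o(1)$.
\item There is $J\subseteq E$ whose terms form a minimal zero-sum sequence modulo $\Lambda$, so that $|J|\le N$, and which satisfies $\tau(\sigma(J))\le-1+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, along a subfamily, $y=-\sigma(W)\in\Lambda\cap Z$ satisfies $\tau(y)\to t$ with $0<t<1$. Apply Lemma \ref{lem:absorb} with $\eps$ small in terms of $t$. The phase $(\alpha_i^l-\alpha^l(b)\tau(x_i))_{i\in R'}$ has entries $o(1)$ and vanishes at $b$, so it is linear by Lemma \ref{lem:rigid} (i). Hence $\alpha^l$ is linear, and $\theta_l$ is integral on $\Lambda$ by \eqref{eq:zero}.

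The vector $tb-v(y_0)$ lies in $[0,1]^{R'}$, and its image under $\sigma$ is $t\rho-y_0$. By Lemma \ref{lem:round} and \eqref{eq:axis}, some $U\subseteq R'$ satisfies $\|y-y_0-\sigma(U)\|_Z=o(1)$. So three subsets of $R$ have sum $y$. Their unions with $W$ are three subsets of $I$ with sum $0$, a contradiction.

(ii) As $\sigma(E)=-\sigma(R)\in\Lambda$, we can split $E$ into blocks which are minimal zero-sum sequences modulo $\Lambda$. When the blocks are added one at a time, the value of $\tau$ at their sum goes from $0$ to $-1+o(1)$. By (i), a single block makes it drop by at least $1-o(1)$.
\end{proof}

\subsection{The case \texorpdfstring{$\rho=0$}{rho zero}}

\begin{lemma}\label{lem:char}
Suppose that $\rho=0$, and let $\eps>0$ be small and fixed. Along a subfamily, there are $R'\subseteq R$ with $\omega(R\setminus R')=O(\eps)$ and a phase $\alpha$ on $R'$ such that
$$
\max_i|\alpha_i|=o(1),\qquad\alpha\circ v=0,\qquad0<\alpha(b)\le1+O(\eps).
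$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:absorb}. For $a\in\ZZ^k$, the phase $\alpha^a=\sum_l a_l\alpha^l$ is attached to $\theta_a=\sum_l a_l\theta_l$. The numbers $\alpha^l(b)$ are $O_\eps(1)$, so along a subfamily $s(a)=\lim\alpha^a(b)$ defines a homomorphism $s:\ZZ^k\to\RR$.

Let $\eta_0$ be the constant of Lemma \ref{lem:rigid} for $u=b/2$. If $a$ is fixed and $|s(a)|<\eta_0$, then $\alpha^a$ is linear for large $\nu$. By \eqref{eq:zero}, we then have $s(a)=0$, and $\theta_a$ is integral on $\Lambda$. Thus $s(\ZZ^k)$ is discrete, and generated by some $s_0=s(a^*)\ge0$. Put $\alpha=\alpha^{a^*}$ and $\theta=\theta_{a^*}$. By the same remark, each $\theta_l$ is congruent on $\Lambda$, modulo $1$, to a fixed integer multiple of $\theta$.

Choose $C=O(1)$ such that $tb-v(y_0)\in[0,1]^{R'}$ for all $t\in[C\eps,1-C\eps]$. For any such $t$, Lemma \ref{lem:round} applied to the vectors $(x_i,\alpha_i)$ gives $U\subseteq R'$ with
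$$
\|y_0+\sigma(U)\|_Z=o(1),\qquad\theta(y_0+\sigma(U))\equiv\theta(y_0)+ts_0+o(1)\pmod1.
$$
If $s_0=0$, then $\theta$ is integral on $\Lambda$. If $(1-2C\eps)s_0\ge1$, we can choose $t$ so that $\theta(y_0)+ts_0\in\ZZ$. In both cases, Lemma \ref{lem:absorb} (ii) with $y=0$ produces three subsets with sum $0$, which is impossible. Hence $0<s_0<1/(1-2C\eps)$.
\end{proof}

\section{Proof of Theorem \ref{th:asymp} and its corollary}\label{sec:asymp}

\subsection{The upper bound}\label{sec:upper}

\begin{lemma}\label{lem:upper}
In every long family, $n\le(1+o(1))\Delta_0$.
\end{lemma}

\begin{proof}
We may assume that $\Delta_0/n$ converges, and then pass to subfamilies freely. Apply Lemma \ref{lem:prep}.

Suppose first that $\rho=0$. Take $R'$ and $\alpha$ from Lemma \ref{lem:char}, and define $F$ from the vectors $(x_i,\alpha_i)$, $i\in R'$. As $\sigma(b)=0$ and $\alpha(b)\ne0$, the phase $\alpha$ is not linear, and these vectors span $\RR^{d+1}$. Moreover $F(0)=o(n)$, for otherwise Lemma \ref{lem:rigid} (i), applied along a subfamily to a vector attaining $F(0)$, would make $\alpha$ linear. At $p=(0,\alpha(b)/2)$ we have $F(p)\ge\ell(b)/2$. The basis given by Lemma \ref{lem:LP} (i) satisfies $0\in\conv x_B$, so \eqref{eq:cramer2} yields
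\begin{equation}\label{eq:case0}
(1-O(\eps))n\le\alpha(b)\,\Delta_0/N.
\end{equation}
Since $\alpha(b)\le1+O(\eps)$ and $\eps$ is arbitrary, the claim follows.

Suppose now that $\rho\ne0$, and define $F$ from the vectors $x_i$, $i\in R$. Again $F(0)=o(n)$, for otherwise Lemma \ref{lem:rigid} (iii) would give $K\subseteq o(1)Z$ along a subfamily, contrary to $\|\rho\|_Z\gg1$. Let $x=x_j$ with $j\in E$, and suppose that $\tau(x)\to t\ne0$. By \eqref{eq:axis}, the point $p=x/(2t)$ satisfies $\|p-\sigma(R)/2\|_Z=o(1)$. By \eqref{eq:v}, it equals $\sigma(u)$ for some $u\in\RR^R$ with entries $1/2+o(1)$. Lemma \ref{lem:LP} (i) gives a basis $B$ with $\kappa_B(p)\ge n/2-o(n)$, and \eqref{eq:cramer1} yields
\begin{equation}\label{eq:case1}
N|t|\,n\le V(x,x_B)+o(n).
\end{equation}
If $t<0$, then $-x$ is a non-negative combination of $x_B$, so that $V(x,x_B)\le\Delta_0$. By Lemma \ref{lem:gap} (ii), we can choose $j\in J$ so that $t\le-1/N$, and the claim follows.
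\end{proof}

Since $\Delta_0(\Omega_\mm)\le\Delta_0(\Omega)m_1\cdots m_d$ and $\Delta(\Omega_\mm)=O(m_1\cdots m_d)$, a failure of the upper bound in Theorem \ref{th:asymp} would give a long family contradicting Lemma \ref{lem:upper}.

\subsection{The lower bound}\label{sec:lower}

Let $w_0,\dots,w_d$ span $\RR^d$, and let $h_0,\dots,h_d$ be the maximal minors of the matrix with these columns, taken with alternating signs. Up to a scalar, $\sum h_jw_j=0$ is the only relation between the $w_j$, and $V(w_0,\dots,w_d)=|\sum h_j|$. Replacing $w_j$ by $-w_j$ whenever $h_j<0$ gives a simplex which contains $0$ and has $V=\sum|h_j|$. In particular,
\begin{equation}\label{eq:sym}
\Delta_0(\Omega)=\Delta(\Omega)\qquad\text{if }\Omega=-\Omega.
\end{equation}
If the $w_j$ generate $\ZZ^d$, then the $h_j$ have no common factor. The vertices of the new simplex, repeated $|h_j|$ times, then form a minimal zero-sum sequence of length $\sum|h_j|\ge V(w_0,\dots,w_d)$. No change of sign is needed if $0\in\conv(w_0,\dots,w_d)$.

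\begin{lemma}\label{lem:pencil}
For every $d\times(d+1)$ integer matrix $A$, there is an integer matrix $A'$ such that the columns of $TA+A'$ generate $\ZZ^d$ for every diagonal integer matrix $T$.
\end{lemma}

\begin{proof}
By column operations, $A=(L\mid0)G$ with $L$ lower triangular and $G\in{\rm GL}_{d+1}(\ZZ)$. Put $A'=(0\mid{\rm Id})G$. The last $d$ columns of $T(L\mid0)+(0\mid{\rm Id})$ form a triangular matrix with diagonal entries $1$.
\end{proof}

Take a simplex attaining $\Delta_0(\Omega)$. After an arbitrarily small contraction and perturbation, it lies in the interior of $\Omega$, contains $0$ in its interior, and has as vertices the columns of $A/k$, for an integer matrix $A$ and an integer $k\ge1$. Let $T$ have diagonal entries $\lfloor m_i/k\rfloor$. If the $i$-th row of $TA+A'$ is divided by $m_i$ for each $i$, the resulting matrix tends to $A/k$. So, for $\min_im_i$ large, the columns of $TA+A'$ lie in $\Omega_\mm$ and have $0$ in their convex hull. They carry a minimal zero-sum sequence of length $(V(A/k)+o(1))m_1\cdots m_d$. This completes the proof of Theorem \ref{th:asymp}.

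\begin{proof}[Proof of Corollary \ref{cor:asymp}]
By \eqref{eq:sym}, it is enough to compute $\Delta$. A determinant is affine in each entry, and the last row of a $\pm1$ matrix can be made equal to $(1,\dots,1)$ by changing signs of columns. Hence $\Delta([-1,1]^d)=H_{d+1}$. For points of the unit ball, divide the row of ones by $\sqrt d$ and apply Hadamard's inequality to the columns. This gives $V\le\sqrt d\,(1+1/d)^{(d+1)/2}$, with equality for an inscribed regular simplex.
\end{proof}

\section{Proofs of Theorems \ref{th:inverse} and \ref{th:exact} and their corollary}\label{sec:inverse}

The first step is to find a small phase defined on all the terms.

\begin{lemma}\label{lem:global}
Consider a long family with $n\ge(1-o(1))\Delta$, and fix $\eta>0$. For infinitely many $\nu$, there is a phase $\alpha$ on $I$ with $\max_i|\alpha_i|\le\eta$ and $\alpha(I)=1$.
\end{lemma}

\begin{proof}
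By Lemma \ref{lem:upper}, $n\sim\Delta$. Apply Lemma \ref{lem:prep}. We shall use the following remark twice: if some real numbers have absolute value at most $\beta<1/3$, and all their partial sums in some order are within $\beta$ of $\ZZ$, then their sum has absolute value at most $\beta$.

\smallskip
\emph{The case $\rho=0$.} Take $R'$, $\alpha$ and $F$ as in the first part of the proof of Lemma \ref{lem:upper}, with $\alpha$ attached to $\theta$. For small $\eps$, the inequality \eqref{eq:case0} forces $N=1$ and $\alpha(b)=1+O(\eps)$. We claim that
\begin{equation}\label{eq:rest}
\|\theta(\sigma(W))\|=O(\eps)\qquad\text{for all }W\subseteq I\setminus R'.
\end{equation}

Put $y=-\sigma(W)$. By Lemma \ref{lem:prep} (i) and (iii), $\|y\|_Z=O(\eps)$. For $0\le t\le1$, the vectors $tb/\alpha(b)\pm v(y)$ have entries $t+O(\eps)$ and are mapped by $(\sigma,\alpha)$ to $(\pm y,t)$. So there is $C=O(1)$ such that $F(\pm y,t)\ge(t-O(\eps))\Delta$ for $t\in[C\eps,1-C\eps]$. On the other hand, concavity, the inequality of Lemma \ref{lem:LP} (ii) at $p=0$, and \eqref{eq:cramer2} give
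$$
F(y,t)+F(-y,t)\le2F(0,t)\le2t\Delta+o(\Delta).
$$
Therefore $F(y,t)=(t+O(\eps))\Delta$ on this interval.

Suppose that $\theta(y)\equiv t\pmod1$ with $t\in[C_1\eps,1-C_1\eps]$, where $C_1=O(1)$ is large enough. Then Lemma \ref{lem:integral} applies with $t'=1-C\eps$. It gives $U\subseteq R'$ with $\sigma(U)=y$ and $|U|=(t+O(\eps))\Delta$, so that $U\ne\varnothing$ and $U\neq R'$. But $\sigma(U\cup W)=0$, a contradiction. This proves \eqref{eq:rest}.

Extend $\alpha$ to $I$ by taking for $\alpha_i$, $i\notin R'$, the representative of $\theta(x_i)$ of least absolute value. By \eqref{eq:rest} and the remark, the new entries and their sum are $O(\eps)$. Since $\alpha\circ v=0$, we have $\alpha(R')=\alpha(b)=1+O(\eps)$. For $\eps$ small, all entries are thus at most $\eta$ in absolute value, and the integer $\alpha(I)$ is $1$.

\smallskip
\emph{The case $\rho\ne0$.} By \eqref{eq:case1}, applied along subfamilies,
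$$
\max_{j\in E}|\tau(x_j)|\le1/N+o(1).
$$
So the set $J$ of Lemma \ref{lem:gap} has exactly $N$ elements, and $\tau(x_j)=-1/N+o(1)$ for $j\in J$. A minimal zero-sum sequence of length $N$ in a group of order $N$ consists of $N$ copies of a generator. Indeed, its partial sums exhaust the group in any order, and exchanging the first two terms affects only the first partial sum. There is therefore a linear form $\chi$, integral on $\Lambda$, with $\chi(x_j)\equiv1/N\pmod1$ for $j\in J$. Put $\theta=\tau+\chi$, so that $\|\theta(x_j)\|=o(1)$ for $j\in J$. We claim that
\begin{equation}\label{eq:rest2}
\|\theta(\sigma(W))\|=o(1)\qquad\text{if }W\subseteq E\setminus J\text{ and }|\tau(\sigma(W))|\le1/N+o(1).
\end{equation}

Choose $J'\subseteq J$ such that $y=\sigma(W\cup J')\in\Lambda$. If $\sigma(W)\notin\Lambda$, then $1\le|J'|\le N-1$. If $\sigma(W)\in\Lambda$, we take $J'=\varnothing$ when $\tau(\sigma(W))\le0$, and $J'=J$ otherwise. In all cases, $-1-o(1)\le\tau(y)\le o(1)$. Lemma \ref{lem:gap} (i) gives $\|\theta(y)\|=\|\tau(y)\|=o(1)$, and \eqref{eq:rest2} follows, uniformly in $W$.

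Let $\alpha_i=\tau(x_i)$ for $i\in R$, and let $\alpha_i$ be the representative of $\theta(x_i)$ of least absolute value for $i\in E$. This is a phase, and its entries are $o(1)$ by \eqref{eq:rest2}. We have $\alpha(R)=1+o(1)$ and $\alpha(J)=o(1)$. The numbers $\tau(x_i)$, $i\in E\setminus J$, have sum $o(1)$. Order them by always choosing, when possible, a term whose sign is opposite to that of the current sum. All partial sums are then at most $1/N+o(1)$ in absolute value. By \eqref{eq:rest2} and the remark, $\alpha(E\setminus J)=o(1)$. Hence the integer $\alpha(I)$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inverse}]
If the theorem is false, there is a long family with $n\ge(1-o(1))\Delta$ in which no sequence has index one. Let $\eta_0$ be the constant of Lemma \ref{lem:rigid} for $C=0$ and $\delta=4^{-d-1}$. Take a large $\nu$ and a phase $\alpha$ given by Lemma \ref{lem:global} for $\eta=\eta_0$. Since $\alpha$ is not linear, the vectors $z_i=(x_i,\alpha_i)$, $i\in I$, span $\RR^{d+1}$. For the same reason, Lemma \ref{lem:rigid} (i) and \eqref{eq:vol} show that the associated function $F$ satisfies $F(0,0)<\Delta/4$. As $F(0,1)=n$, we get
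$$
F(0,1)-F(0,0)>\Delta/2.
$$
By Lemma \ref{lem:integral}, there is $U\subseteq I$ with $\sigma(U)=0$ and $|U|=F(0,0)<n$. Thus $U$ is empty and $F(0,0)=0$.

In other words, $0\notin\conv(z_1,\dots,z_n)$, and some linear form is positive at every $z_i$. It is then positive at $\sum_iz_i=(0,1)$, so we may take it of the form $(y,t)\mapsto\xi(y)+t$. The phase $(\alpha_i+\xi(x_i))_{i\in I}$ has positive entries and sum $1$. So $\ss$ has index one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
We take $\eps_d<1/2$. By \eqref{eq:vol} and Lemma \ref{lem:rigid} (ii), we may take $r_d$ so large that the terms of any minimal zero-sum sequence over $X$ of length at least $\Delta/2$ span $\RR^d$.

We may assume that $n=\DD(X)\ge(1-\eps_d)\Delta$. Let $\ss$ be a minimal zero-sum sequence of length $n$, let $\alpha$ be the positive phase given by Theorem \ref{th:inverse}, and put $z_i=(x_i,\alpha_i)$. The vectors $h\ge0$ with $\sum_i h_iz_i=(0,1)$ form a polytope containing $\one$. Take a vertex $h$ maximizing $\ell$, and a basis $B$ containing its support. By \eqref{eq:cramer2},
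$$
\Delta/2<n\le\ell(h)=\kappa_B(0,1)=V(x_B)/j_B\le\Delta/j_B.
$$
This proves (i), and shows that $j_B=1$. Consequently $h$ is integral. The zero-sum sequence $\mathfrak t=\prod_{i\in B}x_i^{h_i}$ has index one, so it is minimal, and its length $\ell(h)$ must equal $\DD(X)$. Its terms span $\RR^d$ and are linearly dependent, so $d+1$ of them are distinct. This proves (ii).
\end{proof}

The proof gives a little more. Since $h_i>0$ on $B$, we have $\kappa_B(z_i)\ge1$ for all $i\in I$; otherwise, giving $z_i$ a small positive coefficient would increase $\ell$. As $\sum_i\kappa_B(z_i)=n$, equality holds for all $i$. Now each $z_i$ is an integral combination of $(z_j)_{j\in B}$, and $V(x_B)>\Delta/2$. It follows that
\begin{equation}\label{eq:bary}
\text{each term of $\ss$ has its barycentric coordinates with respect to $x_B$ in $\{-1,0,1\}$.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
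By Theorem \ref{th:asymp} and \eqref{eq:sym}, $\DD(\Omega_\mm)\ge(1-o(1))\Delta(\Omega_\mm)$. Theorem \ref{th:exact} thus gives the first assertion and the upper bound. For the lower bound, let the columns of $A$ be vertices of $[-1,1]^d$ with $V=H_{d+1}$. Take $A'$ from Lemma \ref{lem:pencil}, let $a$ be the largest absolute value of its entries, and let $T$ have diagonal entries $m_i-a$. The columns of $TA+A'$ lie in the box, generate $\ZZ^d$, and satisfy $V=(H_{d+1}+O(1/\min_im_i))m_1\cdots m_d$. We conclude by the first paragraph of Subsection \ref{sec:lower}.
\end{proof}

\section{Proof of Theorem \ref{th:low}}\label{sec:low}

We use two results of Girard and Plagne \cite{GP3}, both valid for $m\ge2$. The first is that $\DD^{(3)}(\llb -m,m\rrb^2)=4m^2-q(m)$ and that, up to symmetry, \eqref{eq:Sm} is the only sequence with three distinct terms attaining this value. The second is that $\DD^{(4)}(\llb -m,m\rrb^3)$ is at least the number stated in Theorem \ref{th:low} (ii).

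\subsection{The square}

The value follows from Corollary \ref{cor:exact}. Let $\ss$ have maximal length. Up to symmetry, the sequence $\mathfrak t$ in the proof of Theorem \ref{th:exact} is \eqref{eq:Sm}. By \eqref{eq:bary}, a term of $\ss$ which does not occur in $\mathfrak t$ is of the form $w+w'-w''$, where $w,w',w''$ are the three distinct terms of $\mathfrak t$. These points are
$$
(-m-q,-m-1),\qquad(q-m,3m-1),\qquad(3m-q,1-m),
$$
and none lies in the square. So $\ss$ involves only the terms of $\mathfrak t$, and $\ss=\mathfrak t$.

\subsection{The cube}

By Corollary \ref{cor:exact}, some sequence of maximal length has four distinct terms. Let $A$ be the $3\times4$ matrix having them as columns, indexed by $g\in\llb0,3\rrb$. The length is $V(A)$ divided by the greatest common divisor of the maximal minors of $A$. It is at least $16m^3-16m^2$, while $V(A)\le16m^3$. Hence the length is $V(A)$, and \emph{the rows of $A$ are independent modulo every prime}.

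Put $\chi_i(g)=1$ if $g\in\{0,i\}$ and $\chi_i(g)=-1$ otherwise, for $i=1,2,3$. By compactness and the case of equality in Hadamard's inequality, after a symmetry of the cube we have
$$
A_{ig}=\chi_i(g)(m-p_{ig}),
$$
where the $p_{ig}$ are non-negative integers whose sum $k$ is $o(m)$. Let $P$ be the $3\times3$ matrix with entries $P_{ij}=\sum_gp_{ig}\chi_i(g)\chi_j(g)$, and let $e$ be the sum of its principal minors of order $2$. Append a row of ones to $A$, and multiply by the transpose of the Hadamard matrix with rows $\chi_1,\chi_2,\chi_3,\one$. This gives
\begin{equation}\label{eq:V3}
V(A)=\tfrac14\det(4m\,{\rm Id}-P)=16m^3-4km^2+em-\tfrac14\det P.
\end{equation}
Since $|P_{ij}|\le k$, this is $16m^3-(4+o(1))km^2$, whence $k\le4$. No row of $(p_{ig})$ vanishes, as no row of $A$ is divisible by $m$. So $k\ge3$.

Suppose that $k=3$, and let $g_i$ be the column with $p_{ig_i}=1$. The $g_i$ are distinct, since otherwise two rows of $A$ agree modulo $2$. By symmetry, we may assume that $i\mapsto g_i$ permutes $\{1,2,3\}$, and that it is the identity, $(1\,2)$ or $(1\,2\,3)$. The combination of the rows of $A$ with coefficients $\lambda_i$ vanishes modulo an integer as soon as
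$$
\lambda_1+\lambda_2+\lambda_3\equiv0\qquad\text{and}\qquad2m\lambda_{g_i}\equiv\chi_i(g_i)\lambda_i\quad(i=1,2,3).
$$
In the first two cases, $(1,-1,0)$ is a solution modulo $2m-1$. In the third, $(4m^2,-2m,1)$ is a solution modulo $4m^2-2m+1$. This contradicts the independence of the rows.

Thus $k=4$, and we may assume that the rows of $(p_{ig})$ have sums $1,1,2$. These are the diagonal entries of $P$. The other entries of its first two rows are $\pm1$, and $P_{31},P_{32}\in\{0,\pm2\}$. We have
\begin{align*}
e&=5-P_{12}P_{21}-P_{13}P_{31}-P_{23}P_{32},\\
\det P&=2-2P_{12}P_{21}-P_{13}P_{31}-P_{23}P_{32}+P_{12}P_{23}P_{31}+P_{13}P_{21}P_{32}.
\end{align*}
So $e\le10$. If $e=10$, the last two terms of $\det P$ cancel and $\det P=8$. By \eqref{eq:V3}, we obtain $V(A)\le16m^3-16m^2+10m-2$ for large $m$.

If $m$ is even, the third row of $A$ must have an odd entry, so $p_{3g}=1$ for two distinct columns $g$. Since $(\chi_3\chi_1,\chi_3\chi_2)=(\chi_2,\chi_1)$ separates the columns, $P_{31}P_{32}=0$. Then $e\le8$, and $\det P=6\pm2$ in case of equality. Hence $V(A)\le16m^3-16m^2+8m-1$ for large even $m$. These upper bounds match the lower bounds of \cite{GP3}, and Theorem \ref{th:low} is proved.

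\end{document}
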